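\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OmG}{\Omega\setminus\Gamma}
\newcommand{\Sl}{\Sigma_{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp symmetry results for singular Navier problems]
{Sharp symmetry results for singular polyharmonic problems
with a monotone nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study positive solutions of $(-\Delta)^m u=f(u)$ with Navier conditions in a
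punctured bounded domain of $\R^n$ that is symmetric and convex in one direction.
Biagi, Valdinoci and Vecchi proved symmetry and monotonicity when $f\ge 0$ is
non-decreasing and globally Lipschitz and the functions $(-\Delta)^ju$ are bounded
below, and they asked whether the last two assumptions can be relaxed.
We show that $f$ need not even be continuous, and that the lower bounds are
superfluous if $n\ge 2m$ and $f(t)$ grows at least like $t^{(n+2)/(n-2m+2)}$.
For $m\ge2$, both this exponent and the restriction on the dimension are optimal.
Larger singular sets are also treated.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $n\ge2$ and write the points of $\R^n$ as $x=(x_1,x')$. In all that
follows, $\Omega\subset\R^n$ is a bounded, connected, open set with two
\emph{structural properties}:
\begin{itemize}
\item every line parallel to the $x_1$-axis meets $\Omega$ in an interval,
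possibly empty;
\item $\Omega$ is invariant under the reflection $(x_1,x')\mapsto(-x_1,x')$.
\end{itemize}
No regularity of $\partial\Omega$ is required. Suppose for the moment that
$0\in\Omega$, fix an integer $m\ge1$, and consider the problem
\begin{equation}\label{model}
\left\{\begin{array}{rl}
(-\Delta)^m u=f(u) & \text{in }\Omega\setminus\{0\},\\[0.1cm]
u>0 & \text{in }\Omega\setminus\{0\},\\[0.1cm]
u=-\Delta u=\dots=(-\Delta)^{m-1}u=0 & \text{on }\partial\Omega.
\end{array}\right.
\end{equation}
The only standing assumption on the nonlinearity is that
\begin{equation}\label{f}\tag{f}
f:(0,+\infty)\to[0,+\infty)\quad\text{is non-decreasing.}
\end{equation}
As $f$ may have jumps, derivatives are taken in the sense of distributions in
$\Omega\setminus\{0\}$, and a \emph{solution} is required to satisfy
$(-\Delta)^ju\in C(\overline\Omega\setminus\{0\})$ for $j=0,\dots,m-1$.
Classical solutions are of course included.

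Biagi, Valdinoci and Vecchi \cite{BVV} proved that a classical solution of
\eqref{model} is even in $x_1$ and decreasing for $x_1>0$ if, besides \eqref{f},
\begin{equation}\label{old}
f\text{ is globally Lipschitz}\qquad\text{and}\qquad
\inf_{\Omega\setminus\{0\}}(-\Delta)^ju>-\infty\quad(1\le j\le m-1).
\end{equation}
They left open whether either condition in \eqref{old} can be relaxed. The purpose
of this paper is to answer both questions. We write $w^-:=\max\{-w,0\}$, and we set
$\Phi(x):=|x|^{2-n}$ if $n\ge3$ and
$\Phi(x):=\log(2\operatorname{diam}(\Omega)/|x|)$ if $n=2$.

\begin{theorem}\label{thm.model}
Let $f$ satisfy \eqref{f} and let $u$ be a solution of \eqref{model}.
Suppose that at least one of these two conditions holds:
\begin{itemize}
\item[(a)] $\big((-\Delta)^ju\big)^-=o(\Phi)$ as $x\to0$, for $j=1,\dots,m-1$;
\item[(b)] $n\ge 2m$ and
$\displaystyle\liminf_{t\to+\infty}t^{-\frac{n+2}{n-2m+2}}f(t)>0$.
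\end{itemize}
Then:
\begin{itemize}
\item[(1)] $u(x_1,x')=u(-x_1,x')$ in $\Omega\setminus\{0\}$;
\item[(2)] $\partial_1u<0$ in $\Omega\cap\{x_1>0\}$.
\end{itemize}
\end{theorem}

\noindent Thus the first condition in \eqref{old} can be deleted, and in case (b)
nothing is assumed on the behaviour of $u$ at the origin. If $\Omega$ is a ball
centred at $0$, it follows that $u$ is radial and strictly decreasing in $|x|$.
Neither of the two requirements in (b) can be improved in the scale of powers.

\begin{theorem}\label{thm.sharp}
Let $m\ge2$, let $\Omega$ be the unit ball and let $f(t)=t^p$ with $p>1$. All the
solutions of \eqref{model} are radial if and only if
\begin{equation}\label{threshold}
n\ge 2m\qquad\text{and}\qquad p\ge\frac{n+2}{n-2m+2}.
\end{equation}
If \eqref{threshold} fails, there is a classical solution which is not even in $x_1$.
\end{theorem}

The exponent has a simple meaning. When $n\ge 2m\ge4$, the positive polyharmonic
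function $h(x)=|x|^{2m-2-n}$ is large enough near the origin to hide the dipole
$x_1|x|^{2m-2-n}$, which destroys the symmetry. The second inequality in
\eqref{threshold} says exactly that $|x|^2h^p$ is not integrable at the origin.
\medskip

Let us compare these statements with earlier work. Symmetry by moving planes goes back,
for elliptic equations, to \cite{Serrin,GNN,BN} and, for cooperative systems, to
\cite{Troy}. Singular solutions of second-order equations with a locally Lipschitz
nonlinearity are treated in \cite{CLN,Sciunzi,EFS}. The result closest to ours is that
of \cite{BVV2}, which extends \cite{BVV} to singular sets of zero capacity in smooth
convex domains. It applies to general cooperative systems, which we do not consider,
but it still requires globally Lipschitz nonlinearities and the positivity of all the
components. Non-Lipschitz nonlinearities have been handled for second-order equations
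(see \cite{Brock} and, for singular solutions in $\R^n$, \cite{DY}) and, when $f$ is
continuous and non-decreasing, for bounded solutions of the polyharmonic Dirichlet
problem in a ball \cite{BGW}. Some assumption such as \eqref{f} is needed when
$m\ge2$, see \cite{Sweers}.

As for the sign of $(-\Delta)^ju$, the results known to us which dispense with it for
$f(t)=t^p$ near an isolated singularity concern exponents above the Serrin exponent
$n/(n-2m)$, where the equation extends across the singularity; see \cite{HLY} and, in
the whole space, \cite{NY,HLZ}. Below that exponent, isolated singularities were
studied under sign conditions in \cite{CMS}. The threshold in \eqref{threshold} is
strictly smaller than the Serrin exponent. We also recall that, without boundary
conditions, $-\Delta u$ need not be positive near the singularity for the critical
biharmonic equation \cite{WYY,HLP}.
\medskip

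Theorem~\ref{thm.model} is a special case of a result for more general operators and
singular sets. Given $\alpha_1,\dots,\alpha_m\ge0$, let
\[
L_i:=-\Delta+\alpha_i,\qquad L:=L_1\cdots L_m.
\]
By \cite[Lemma A.1]{BVV}, these are precisely the operators of
\cite[Theorem 1.2]{BVV}. We no longer suppose that $0\in\Omega$. Instead, let
$\Gamma\subset\Omega\cap\{x_1=0\}$ be a compact polar set (that is, a set of zero
capacity), possibly empty, and consider
\begin{equation}\label{general}
\left\{\begin{array}{rl}
Lu=f(u) & \text{in }\OmG,\\[0.1cm]
u>0 & \text{in }\OmG,\\[0.1cm]
u=-\Delta u=\dots=(-\Delta)^{m-1}u=0 & \text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Solutions are defined as before, with $\Gamma$ in place of $\{0\}$.

\begin{theorem}\label{thm.main}
Let $f$ satisfy \eqref{f} and let $u$ be a solution of \eqref{general}.
Suppose that at least one of these two conditions holds:
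\begin{itemize}
\item[(A)] there is a positive superharmonic function $\Psi$ in $\Omega$ such that
\[
\big((-\Delta)^ju\big)^-=o(\Psi)\quad\text{as }\dist(x,\Gamma)\to0,
\qquad j=1,\dots,m-1;
\]
\item[(B)] $\Gamma$ is a smooth compact submanifold of $\R^n$, without boundary and
of codimension $N\ge2m$, and
\[
\liminf_{t\to+\infty}t^{-\frac{N+2}{N-2m+2}}f(t)>0.
\]
\end{itemize}
Then:
\begin{itemize}
\item[(1)] $u(x_1,x')=u(-x_1,x')$ in $\OmG$;
\item[(2)] $\partial_1u<0$ in $\Omega\cap\{x_1>0\}$.
\end{itemize}
\end{theorem}

\noindent Theorem~\ref{thm.model} corresponds to $\alpha_1=\dots=\alpha_m=0$,
$\Gamma=\{0\}$, $\Psi=\Phi$ and $N=n$. Condition (A) holds whenever the functions
$(-\Delta)^ju$ are bounded below, since one can take $\Psi=+\infty$ on $\Gamma$; hence
Theorem~\ref{thm.main} contains \cite[Theorem 1.2]{BVV}. Condition (A) is void if
$\Gamma=\varnothing$, and for $m\ge2$ the theorem appears to be new in this case too.
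We have not investigated the optimality of (B) when $N<n$. In (A), the symbol $o$
cannot be replaced by $O$, even for linear $f$.

\begin{proposition}\label{prop.O}
Let $m\ge2$, let $\Omega$ be the unit ball and let $\Gamma=\{0\}$. There are
$\kappa>0$ and $\alpha_1,\dots,\alpha_m\ge0$, with all $\alpha_i=0$ if $m$ is even,
such that \eqref{general} with $f(t)=\kappa t$ has a classical solution which is not
even in $x_1$ and satisfies $|(-\Delta)^ju|\le C\Phi$ for $j=0,\dots,m-1$.
\end{proposition}

A few words on the method are in order. Under \eqref{f} the equation cannot be
linearized, so the maximum principle in small domains is not available. We cut the
superlevel sets of $u$ into segments parallel to the $x_1$-axis, and we let
$F_\lambda$ be the part of $f(u)$ carried by the segments whose midpoint lies to the
right of $\{x_1=\lambda\}$. If $K$ is the solution operator of the Navier problem, a
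translation argument gives $\int F_\lambda\,\partial_1KF_\lambda\le0$. Since $u$ takes
equal values at the two ends of each segment, the same integral is positive unless
$KF_\lambda$ equals $0$ or $u$. This alternative allows the plane to move.

The idea of sliding segments according to their midpoints comes from continuous Steiner
symmetrization \cite{Brock}. It was applied to interaction energies with
translation-invariant kernels in \cite{CHVY,GPSY}, and its link with reflections is
developed in \cite{BS,Solynin}. Here the kernel is not translation invariant and the
energy of $u$ may be infinite, which is why only the bounded part $F_\lambda$ is moved.
\medskip

The plan is the following. Section~\ref{Sec2} collects notation and comparison lemmas.
In Section~\ref{Sec3} we show that each of (A) and (B) makes all the components of the
associated second-order system non-negative. Theorem~\ref{thm.main} is proved in
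Section~\ref{Sec4}, and the non-symmetric solutions are built in Section~\ref{Sec5}.
One computation is postponed to the Appendix.

\section{Notation and preliminary results}\label{Sec2}

After a dilation we may suppose that $\sup_\Omega x_1=1$. For $\lambda\in[0,1]$ we put
\[
T_\lambda:=\{x_1=\lambda\},\qquad \Sl:=\{x\in\Omega: x_1>\lambda\},\qquad
x_\lambda:=(2\lambda-x_1,x'),
\]
and $g^{(\lambda)}(x):=g(x_\lambda)$, $\Gamma_\lambda:=\{x_\lambda:x\in\Gamma\}$.
By the structural properties of $\Omega$,
\begin{equation}\label{cap}
x_\lambda\in\Omega\qquad\text{for every }x\in\Sl.
\end{equation}
Functions on $\Omega$ are always extended by zero to $\R^n$. We denote by
$\cP_\lambda$ the cone of measurable functions $g\ge0$ on $\Omega$ such that
$g^{(\lambda)}\ge g$ a.e.\ in $\Sl$.

Let $G_i:L^2(\Omega)\to H^1_0(\Omega)$ be the inverse of $L_i$ with Dirichlet
conditions, and let
\[
K:=G_1\cdots G_m.
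\]
The operators $G_i$ preserve non-negativity and boundedness. They commute and are
self-adjoint in $L^2(\Omega)$, so $K$ is self-adjoint too.

We use some classical properties of a compact polar set $Z$, see
\cite[Chapter 5]{AG}: there is a superharmonic function which equals $+\infty$ on $Z$
and is positive on a prescribed ball; $Z$ has zero $(n-1)$-dimensional Hausdorff
measure; and $D\setminus Z$ is connected whenever $D$ is open and connected.
In particular, the open set
\[
\Omega^*:=\{x\in\Omega:(0,x')\notin\Gamma\}
\]
has full measure in $\Omega$. We also recall that a continuous function $w$ with
$L_iw\in L^\infty_{\rm loc}$ is of class $C^1$, and that the strong maximum principle
and Hopf's Lemma hold for weak supersolutions of class $C^1$ (see
\cite[Theorem 8.19]{GT} and the barrier argument of \cite[Lemma 3.4]{GT}).

The first lemma is the usual maximum principle with a polar exceptional set;
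compare \cite[Lemma 2.1]{CLN} and \cite[Lemma 2.3]{BVV}.

\begin{lemma}\label{lem.MP}
Let $D$ be a bounded open set, let $Z$ be a compact polar set and let
$w\in C(D\setminus Z)$ satisfy
\[
L_iw\ge0\ \text{ in }D\setminus Z,\qquad
\liminf_{x\to y}w(x)\ge0\ \text{ for every }y\in\partial D\setminus Z.
\]
Suppose that $w$ is bounded below, or that $w^-=o(\Psi)$ as $\dist(x,Z)\to0$ for some
positive superharmonic function $\Psi$ in $D$. Then $w\ge0$.
\end{lemma}

\begin{proof}
The first case reduces to the second by choosing $\Psi=+\infty$ on $Z$. On the open
set $\{w<0\}$ we have $\Delta w\le\alpha_iw\le0$, so $w^-$ is subharmonic in
$D\setminus Z$. For $\epsilon>0$, the subharmonic function $w^--\epsilon\Psi$ has
non-positive upper limit at every point of $\partial(D\setminus Z)$. Hence
$w^-\le\epsilon\Psi$. As $\Psi$ is finite a.e., we conclude by letting $\epsilon\to0$.
\end{proof}

The next two lemmas are standard reflection arguments. They show that $\cP_\lambda$ is
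preserved when $L_i$ is inverted, first in the variational setting and then in the
presence of singularities.

\begin{lemma}\label{lem.weak}
If $\lambda\in(0,1)$ and $g\in\cP_\lambda\cap L^2(\Omega)$, then $Kg\in\cP_\lambda$.
\end{lemma}

\begin{proof}
It suffices to prove that $v:=G_ig\ge0$ lies in $\cP_\lambda$. The function
$z:=(v-v^{(\lambda)})^+\one_{\{x_1>\lambda\}}$ belongs to $H^1_0(\Sl)$, as one sees by
approximating $v$ with non-negative functions in $C_c^\infty(\Omega)$. By \eqref{cap},
both $z$ and $z^{(\lambda)}$ lie in $H^1_0(\Omega)$. Testing the equation for $v$ with
$z-z^{(\lambda)}$ gives
\[
\int_{\Sl}\big(|\nabla z|^2+\alpha_iz^2\big)=\int_{\Sl}(g-g^{(\lambda)})\,z\le0,
\]
whence $z=0$.
\end{proof}

\begin{lemma}\label{lem.strict}
Let $\lambda\in(0,1)$ and let $g\in\cP_\lambda$ be locally bounded in $\OmG$. Let
$w\in C(\overline\Omega\setminus\Gamma)$ satisfy
\[
w\ge0\ \text{ and }\ L_iw=g\ \text{ in }\OmG,\qquad w=0\ \text{ on }\partial\Omega.
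\]
Then $w\in\cP_\lambda$. If moreover $w\not\equiv0$, then
\[
w^{(\lambda)}>w\ \text{ in }\Sl\setminus\Gamma_\lambda,\qquad
\partial_1w<0\ \text{ on }\Omega\cap T_\lambda.
\]
\end{lemma}

\begin{proof}
The function $z:=w^{(\lambda)}-w$ satisfies $L_iz\ge0$ in $\Sl\setminus\Gamma_\lambda$
and $z\ge0$ on $\partial\Sl\setminus\Gamma_\lambda$. It is bounded below, because $w$
is non-negative and is bounded on $\overline{\Sl}$. Lemma~\ref{lem.MP} gives $z\ge0$.

Let $w\not\equiv0$. As $\OmG$ is connected, $w>0$ there. The set $\Sl$ may be
disconnected, so let $D$ be one of its components. Since $D$ meets $\Omega^*$, it
contains a segment $(\lambda,\ell)\times\{x'\}\subset\Omega^*$ with
$(\ell,x')\in\partial\Omega$. As $|2\lambda-\ell|<\ell$, we have
$z(\ell,x')=w(2\lambda-\ell,x')>0$. Thus $z\not\equiv0$ in the connected set
$D\setminus\Gamma_\lambda$, and so $z>0$ there. Finally, Hopf's Lemma yields
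$0<\partial_1z=-2\,\partial_1w$ on $\Omega\cap T_\lambda$.
\end{proof}

We end this section with an inequality of Pohozaev type which needs no regularity of
$\partial\Omega$. Its proof writes a translation as the product of two reflections.

\begin{lemma}\label{lem.transl}
Let $\lambda\in(0,1)$ and let $g\in L^2(\Omega)$ be non-negative. Suppose that
\begin{equation}\label{right}
g^{(\tau)}\le g\quad\text{a.e.\ in }\{x_1>\tau\},\qquad
\text{for every }\tau\in(0,\lambda).
\end{equation}
Then
\[
\int_\Omega g\,\partial_1(Kg)\le0.
\]
\end{lemma}

\begin{proof}
Put $Q(g):=\int g\,Kg$ and fix $\tau\in(0,\lambda)$. The function $g^{(\tau)}$ vanishes
a.e.\ outside $\Omega$: this follows from \eqref{right} where $x_1>\tau$, and from
\eqref{cap} where $x_1<\tau$. The sum $g+g^{(\tau)}$ is symmetric about $T_\tau$, so it
lies in $\cP_\tau$. By Lemma~\ref{lem.weak}, so does $z:=K(g+g^{(\tau)})$.
Since $K$ is self-adjoint,
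\[
Q(g^{(\tau)})-Q(g)=\int_{\R^n}(g^{(\tau)}-g)\,z
=\int_{\{x_1>\tau\}}(g-g^{(\tau)})(z^{(\tau)}-z)\ge0.
\]
The translate $g_\tau(x):=g(x+2\tau e_1)$ is the reflection of $g^{(\tau)}$ in $T_0$.
By the symmetry of $\Omega$, it vanishes a.e.\ outside $\Omega$ and
$Q(g_\tau)=Q(g^{(\tau)})$. Therefore, with $v_\tau:=K(g_\tau+g)$,
\[
0\le\frac{Q(g_\tau)-Q(g)}{2\tau}
=\int_{\R^n}g(x)\,\frac{v_\tau(x-2\tau e_1)-v_\tau(x)}{2\tau}\,dx.
\]
As $\tau\to0$ we have $g_\tau\to g$ in $L^2$, hence $v_\tau\to2Kg$ in $H^1(\R^n)$.
The right-hand side thus tends to $-2\int g\,\partial_1(Kg)$.
\end{proof}

\section{Positivity of the components}\label{Sec3}

Given a solution $u$ of \eqref{general}, we set
\[
u_1:=u,\qquad u_{i+1}:=L_iu_i\ \text{ in }\OmG\quad(i=1,\dots,m),
\]
so that $u_{m+1}=f(u)\ge0$. For $i\le m$, the function $u_i$ is a linear combination of
$u,-\Delta u,\dots,(-\Delta)^{i-1}u$ with non-negative coefficients. In particular it
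is continuous in $\overline\Omega\setminus\Gamma$ and vanishes on $\partial\Omega$.
Conditions (A) and (B) enter the proof of Theorem~\ref{thm.main} only through the next
statement.

\begin{proposition}\label{prop.pos}
Under the assumptions of Theorem~\ref{thm.main}, we have $u_i\ge0$ in $\OmG$ for
$i=1,\dots,m$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop.pos} under {\rm(A)}]
We have $u_i^-=o(\Psi)$ at $\Gamma$, so Lemma~\ref{lem.MP} applies in turn to
$u_m,u_{m-1},\dots,u_2$.
\end{proof}

Under (B), we prove that $Lu\ge0$ holds across $\Gamma$. This is a statement in the
spirit of Brezis and Lions \cite{BL}. Its first step is the classical test function
estimate of \cite{BP,MP}.

\begin{proof}[Proof of Proposition~\ref{prop.pos} under {\rm(B)}]
We may suppose that $m\ge2$. Let
\[
F:=f(u),\qquad p:=\frac{N+2}{N-2m+2},\qquad p':=\frac{p}{p-1}=\frac{N+2}{2m}.
\]
By (B), $u^p\le C(1+F)$. Let $d:=\dist(\cdot,\Gamma)$, and fix $r_0\in(0,1)$ so small
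that $\cN:=\{d<r_0\}$ is compactly contained in $\Omega$ and $d^2$ is smooth near
$\overline\cN$. Then $|\nabla^kd|\le C_kd^{1-k}$ in $\cN\setminus\Gamma$, and
$|\{d<r\}|\le Cr^N$ for $r\le r_0$. We put $A_r:=\{r\le d\le2r\}$ and we fix
$\chi\in C_c^\infty(\cN)$ with $\chi\ge0$ and $\chi=1$ on $\{d\le r_0/2\}$.
Constants below do not depend on $r$.
\medskip

\textbf{Step I: $u\in L^1(\cN)$.}
Let $\eta\in C_c^\infty((1/2,4))$ with $0\le\eta\le1$ and $\eta=1$ on $[1,2]$. For
$r<r_0/4$, set $\eta_r:=\eta(d/r)$ and $X:=\int u^p\eta_r^{N+2}$. Testing the equation
with $\eta_r^{N+2}$ and using H\"older's inequality, we find
\[
X\le Cr^N+Cr^{-2m}\int u\,\eta_r^{N+2-2m}\le Cr^N+Cr^{-2m+N/p'}X^{1/p}.
\]
As $-2m+N/p'=-2/p'$, it follows that $X\le Cr^{-2}$. Since $N/p'-2/p=2m-2$, H\"older's
inequality now gives
\begin{equation}\label{eps}
\varepsilon(r):=r^{2-2m}\int_{A_r}u\le C\Big(r^2\int_{A_r}u^p\Big)^{1/p}\le C.
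\end{equation}
We sum over dyadic values of $r$ and recall that $m\ge2$.
\medskip

\textbf{Step II: test functions vanishing to second order.} We claim that
\begin{equation}\label{second}
\int u\,L\xi=\int F\xi\qquad
\text{for every $\xi\in C_c^\infty(\cN)$ with $\xi=O(d^2)$.}
\end{equation}
Let $\theta_r:=\theta(d/r)$, where $\theta$ is smooth, $0\le\theta\le1$, $\theta=0$ on
$[0,1]$ and $\theta=1$ on $[2,+\infty)$. For $\xi$ as in \eqref{second} we have
$|\nabla^k\xi|\le C_kd^{2-k}$ for all $k\ge0$. Hence
$|L(\theta_r\xi)-\theta_rL\xi|\le Cr^{2-2m}\one_{A_r}$, and so
\begin{equation}\label{cut}
\Big|\int F\theta_r\xi-\int u\,\theta_rL\xi\Big|\le C\varepsilon(r).
\end{equation}
Take first $\xi=d^2\chi$. By Step I and Fatou's Lemma, $d^2F\in L^1(\cN)$. Thus
$d^2u^p\in L^1(\cN)$, and \eqref{eps} improves to $\varepsilon(r)\to0$ as $r\to0$.
Passing to the limit in \eqref{cut} we obtain \eqref{second}.
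\medskip

\textbf{Step III: $Lu\ge0$ in $\cD'(\Omega)$.} For $r\in(0,r_0)$ we define, in $\cN$,
\begin{equation}\label{zeta}
\rho:=(r^2+d^2)^{1/2},\qquad \zeta_r:=\int_{r^2}^{r^2+d^2}t^{m-1-N/2}\,dt,
\end{equation}
and we let $\kappa_r$ be the value of this integral for $d=r_0$. Since $N\ge2m$, the
number $\kappa_r$ increases to $+\infty$ as $r\downarrow0$. Moreover
\begin{equation}\label{ratio}
0\le\zeta_r/\kappa_r\le1,\qquad
\zeta_r/\kappa_r\to1\ \text{ pointwise in $\cN\setminus\Gamma$, as }r\to0.
\end{equation}
Let $\varphi\in C_c^\infty(\cN)$ be non-negative. By Lemma~\ref{lem.app} in the
Appendix, there is $\gamma>0$ such that
\[
L(\varphi\zeta_r)\le\zeta_rL\varphi-\gamma\,\varphi\,r^{2m}\rho^{-N-2m}+C\rho^{1-N}.
\]
On the other hand, $\int uL(\varphi\zeta_r)\ge0$ by \eqref{second}. Since $u>0$, we get
\begin{equation}\label{basic}
0\le\gamma\int u\,\varphi\,r^{2m}\rho^{-N-2m}\le\int u\,\zeta_rL\varphi+CJ(r),
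\qquad J(r):=\int_{\cN}u\,\rho^{1-N}.
\end{equation}
We show that $J(r)=o(\kappa_r)$. Let $M(r):=\int_{\{d<r\}}u$. The choice $\varphi=\chi$
in \eqref{basic} gives
\[
r^{-N}M(r)\le C\big(\kappa_r+J(r)\big)
\]
for $r<r_0/2$, and then for all $r<r_0$ after enlarging $C$. Furthermore,
\[
\rho^{1-N}\le r_0^{1-N}+(N-1)\int_{\max\{r,d\}}^{r_0}s^{-N}\,ds.
\]
By Fubini's Theorem, therefore,
\[
J(r)\le C+(N-1)\int_r^{r_0}s^{-N}M(s)\,ds
\le C+C\int_r^{r_0}\kappa_s\,ds+C\int_r^{r_0}J(s)\,ds.
\]
Gronwall's inequality yields $J(r)\le C\big(1+\int_r^{r_0}\kappa_s\,ds\big)$. This is
$o(\kappa_r)$ by dominated convergence, because $\kappa_s/\kappa_r\le1$ for $s\ge r$
and $\kappa_r\to+\infty$.

We now divide \eqref{basic} by $\kappa_r$ and let $r\to0$. By \eqref{ratio} we obtain
$\int uL\varphi\ge0$. Thus $Lu\ge0$ in $\cD'(\cN)$. As $Lu=F\ge0$ in $\OmG$, the claim
follows.
\medskip

\textbf{Step IV: conclusion.} Define distributions on the whole of $\Omega$ by
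$\tilde u_1:=u$ and $\tilde u_{i+1}:=L_i\tilde u_i$. They agree with the functions
$u_i$ in $\OmG$, and $\tilde u_{m+1}\ge0$ by Step III. Suppose that
$\tilde u_{i+1}\ge0$ for some $i\le m$. Given $\delta>0$, let $D$ be any open set with
$\Gamma\subset D\Subset\Omega$ and $|u_i|<\delta$ on $\partial D$. For small values of
the parameter, the mollifications of $\tilde u_i$ are smooth supersolutions for $L_i$
in $D$ and exceed $-\delta$ on $\partial D$. By the maximum principle,
$\tilde u_i\ge-\delta$ in $D$. Since $u_i=0$ on $\partial\Omega$, such sets $D$ exhaust
$\Omega$; and since $\delta$ is arbitrary, $\tilde u_i\ge0$. Backward induction on $i$
ends the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{Sec4}

We first split $f(u)$ and $u$ into two parts depending on $\lambda$. We then prove that
one of the two parts of $u$ must vanish, and finally we move the plane.

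Let $f_-(s):=\lim_{t\uparrow s}f(t)$ and let $\sigma$ be the Stieltjes measure of $f$
on $(0,+\infty)$, so that $f_-(s)=f(0^+)+\sigma((0,s))$. In $\OmG$ we have
\begin{equation}\label{layer}
f(u)=f(0^+)+\int_{(0,+\infty)}\one_{\{u>t\}}\,d\sigma(t)+R,\qquad
R:=f(u)-f_-(u)\ge0.
\end{equation}
The term $R$ vanishes if $f$ is continuous. In general, $\{R>0\}$ is contained in
countably many level sets of the $C^1$ function $u$, and hence
\begin{equation}\label{flat}
\nabla u=0\qquad\text{a.e.\ in }\{R>0\}.
\end{equation}

Let $x\in\Omega^*$ and $0<t<u(x)$. The function $u(\cdot,x')$ is continuous on $\R$ and
has compact support. We denote by $(a,b)$ the component of $\{s\in\R:u(s,x')>t\}$ which
contains $x_1$, and by $c(x,t):=(a+b)/2$ its midpoint. Then
\begin{equation}\label{ends}
[a,b]\times\{x'\}\subset\Omega^*\qquad\text{and}\qquad u(a,x')=u(b,x')=t.
\end{equation}
As functions of $(x,t)$, the endpoint $a$ is upper semicontinuous and $b$ is lower
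semicontinuous, so $c$ is a Borel function. For $\lambda\in(0,1]$ and $t>0$ we set
\[
E_{\lambda,t}:=\{x\in\Omega^*:\ u(x)>t,\ c(x,t)>\lambda\},
\]
and we define, in $\Omega^*$,
\begin{equation}\label{split}
F_\lambda:=\int_{(0,+\infty)}\one_{E_{\lambda,t}}\,d\sigma(t)+R\,\one_{\Sl},\qquad
H_\lambda:=f(u)-F_\lambda.
\end{equation}
Both functions are taken to be zero outside $\Omega^*$. They are non-negative, and
$F_\lambda$ is non-increasing in $\lambda$.

\begin{lemma}\label{lem.split}
For every $\lambda\in(0,1)$:
\begin{itemize}
\item[(i)] $F_\lambda$ is bounded;
\item[(ii)] $g=F_\lambda$ satisfies \eqref{right};
\item[(iii)] $H_\lambda\in\cP_\tau$ for every $\tau\in[\lambda,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The number $M:=\sup_{\Sl}u$ is finite. If $x\in E_{\lambda,t}$, then
$(b,x')\in\Sl$, so $t\le M$ by \eqref{ends}. Hence
$F_\lambda\le\sigma((0,M])+f(M)\le2f(M+1)$.

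(ii) Let $0<\tau<\lambda$ and $x_1>\tau$. If $2\tau-x_1$ lies in an interval $(a,b)$
with midpoint larger than $\lambda$, then so does $x_1$, because
\[
a<2\tau-x_1<x_1<2\tau-a<b.
\]
Thus $x_\tau\in E_{\lambda,t}$ implies $x\in E_{\lambda,t}$. Moreover
$x_\tau\notin\Sl$. It follows that $F_\lambda(x_\tau)\le F_\lambda(x)$.

(iii) By \eqref{layer}, in $\Omega^*$ we have
\[
H_\lambda=f(0^+)+\int_{(0,+\infty)}\one_{\{u>t\}\setminus E_{\lambda,t}}\,d\sigma(t)
+R\,\one_{\{x_1\le\lambda\}}.
\]
Let $\tau\ge\lambda$ and $x\in\Sigma_\tau\cap\Omega^*$. Then $x_\tau\in\Omega^*$, and
the last term vanishes at $x$. If $x_1$ lies in an interval $(a,b)$ with midpoint at
most $\lambda$, then so does $2\tau-x_1$, because
\[
a\le2\tau-b<2\tau-x_1<x_1<b.
\]
Hence $H_\lambda(x_\tau)\ge H_\lambda(x)$.
\end{proof}

The corresponding splitting of the solution is
\[
V_\lambda:=KF_\lambda\in H^1_0(\Omega)\cap C^1(\Omega),\qquad W_\lambda:=u-V_\lambda.
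\]

\begin{lemma}\label{lem.W}
Let $\lambda\in(0,1)$ and suppose that $W_\lambda\not\equiv0$. Then, for every
$\tau\in[\lambda,1)$,
\begin{equation}\label{Wstrict}
W_\lambda^{(\tau)}>W_\lambda\ \text{ in }\Sigma_\tau\setminus\Gamma_\tau,\qquad
\partial_1W_\lambda<0\ \text{ on }\Omega\cap T_\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_{m+1}:=F_\lambda$ and $v_i:=G_iv_{i+1}$ for $i=m,\dots,1$. These functions are
bounded and non-negative, $v_1,\dots,v_m\in C^1(\Omega)$, and $v_1=V_\lambda$. We claim
that
\begin{equation}\label{below}
v_i\le u_i\qquad(i=1,\dots,m+1).
\end{equation}
This is clear for $i=m+1$; assume it for the index $i+1$. Let $\Omega_k\Subset\Omega$
be smooth open sets increasing to $\Omega$, and let
$v_{i,k}\in H^1_0(\Omega_k)\cap C(\overline{\Omega_k})$ solve $L_iv_{i,k}=v_{i+1}$ in
$\Omega_k$. By Proposition~\ref{prop.pos}, the supersolution $u_i-v_{i,k}$ is bounded
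below in $\Omega_k\setminus\Gamma$ and non-negative on
$\partial\Omega_k\setminus\Gamma$. Lemma~\ref{lem.MP} gives $v_{i,k}\le u_i$. Now
$v_{i,k}$ is the orthogonal projection of $v_i$ onto $H_0^1(\Omega_k)$ for the scalar
product associated with $L_i$, so $v_{i,k}\to v_i$ in $H^1_0(\Omega)$. This proves
\eqref{below}.

By \eqref{below}, for $i\le m$ the functions $w_i:=u_i-v_i$ satisfy $0\le w_i\le u_i$.
They are therefore continuous in $\overline\Omega\setminus\Gamma$ and zero on
$\partial\Omega$. Moreover $L_iw_i=w_{i+1}$ in $\OmG$, where $w_{m+1}:=H_\lambda$ lies
in $\cP_\tau$ by Lemma~\ref{lem.split}-(iii). It remains to apply
Lemma~\ref{lem.strict} to $w_m,\dots,w_1=W_\lambda$, in this order.
\end{proof}

The following alternative takes the place of the maximum principle in small domains.

\begin{lemma}\label{lem.alt}
For every $\lambda\in(0,1)$, either $W_\lambda\equiv0$ or $F_\lambda=0$ a.e.
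\end{lemma}

\begin{proof}
Suppose that $W_\lambda\not\equiv0$. By Lemma~\ref{lem.split} we can apply
Lemma~\ref{lem.transl} to $F_\lambda$. Since $F_\lambda\,\partial_1V_\lambda$ is
integrable, Fubini's Theorem gives
\begin{equation}\label{key}
0\ge\int_\Omega F_\lambda\,\partial_1V_\lambda
=\int_{(0,+\infty)}\Big(\int_{E_{\lambda,t}}\partial_1V_\lambda\,dx\Big)d\sigma(t)
+\int_{\Sl}R\,\partial_1V_\lambda.
\end{equation}
Fix $t>0$. Each section $\{s:(s,x')\in E_{\lambda,t}\}$ is the union of at most
countably many disjoint intervals $(a,b)$ satisfying \eqref{ends}, with midpoint
$c\in(\lambda,1)$. The point $(a,x')$ is the reflection in $T_c$ of
$(b,x')\in\Sigma_c\setminus\Gamma_c$. By \eqref{ends}, and by \eqref{Wstrict} with
$\tau=c$,
\[
\int_a^b\partial_1V_\lambda(s,x')\,ds=V_\lambda(b,x')-V_\lambda(a,x')
=W_\lambda(a,x')-W_\lambda(b,x')>0.
\]
We sum over the intervals and integrate in $x'$, which is allowed because
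$\partial_1V_\lambda\in L^1(\Omega)$. We obtain
\[
\int_{E_{\lambda,t}}\partial_1V_\lambda\,dx>0\qquad\text{whenever }|E_{\lambda,t}|>0.
\]
In addition, \eqref{flat} and \eqref{Wstrict} give
\[
\partial_1V_\lambda=-\partial_1W_\lambda>0\qquad\text{a.e.\ in }\Sl\cap\{R>0\}.
\]
So \eqref{key} forces $|E_{\lambda,t}|=0$ for $\sigma$-a.e.\ $t$, and $R=0$ a.e.\ in
$\Sl$. This means that $\int F_\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main} - (1)]
Consider
\[
\mathcal I:=\{\lambda\in(0,1]:F_\lambda=0\text{ a.e.}\},\qquad\mu:=\inf\mathcal I.
\]
We have $1\in\mathcal I$, since $\Sigma_1=\varnothing$ and all midpoints are smaller
than $1$. By the monotonicity of $F_\lambda$ in $\lambda$, we also have
$(\mu,1]\subset\mathcal I$. We claim that
\begin{equation}\label{mu}
\mu=0.
\end{equation}
Suppose instead that $\mu>0$. Let us check that
\begin{equation}\label{atmu}
F_\mu=0\ \text{ a.e.},\qquad\text{and}\qquad
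c(x,t)<\mu\ \text{ whenever $x\in\Omega^*$ and $0<t<u(x)$}.
\end{equation}
We have just seen this for $\mu=1$. If $\mu<1$, then $F_\lambda\uparrow F_\mu$ as
$\lambda\downarrow\mu$, so $F_\mu=0$ a.e.\ and $W_\mu=u$. If some midpoint $c$ were in
$[\mu,1)$, Lemma~\ref{lem.W} with $\tau=c$ would give $u(a,x')>u(b,x')$, against
\eqref{ends}. This proves \eqref{atmu}.

Now let $\lambda\uparrow\mu$. By \eqref{atmu}, $\one_{E_{\lambda,t}}(x)\to0$ for all
$x$ and $t$, and $R\,\one_{\Sl}\to0$ a.e. As $F_\lambda\le F_{\mu/2}\in L^\infty$ for
$\lambda\ge\mu/2$, dominated convergence shows that $F_\lambda\to0$ in $L^2(\Omega)$.
Hence $V_\lambda\to0$ in $L^2(\Omega)$. Since $u>0$, we have $W_\lambda\not\equiv0$ for
some $\lambda<\mu$. By Lemma~\ref{lem.alt} this $\lambda$ belongs to $\mathcal I$,
a contradiction. So \eqref{mu} holds.

By \eqref{mu}, $u=W_\lambda$ for every $\lambda\in(0,1)$, and Lemma~\ref{lem.W} gives
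$u^{(\lambda)}>u$ in $\Sl\setminus\Gamma_\lambda$. Letting $\lambda\to0$, we find
\[
u(-x_1,x')\ge u(x_1,x')\qquad\text{for every }x\in\Sigma_0.
\]
The function $x\mapsto u(-x_1,x')$ satisfies the same assumptions as $u$, so the
opposite inequality holds as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main} - (2)]
Let $x\in\Omega$ with $x_1>0$, and take $\lambda:=x_1\in(0,1)$. By \eqref{mu} we have
$u=W_\lambda$. The second inequality in \eqref{Wstrict}, with $\tau=\lambda$, reads
$\partial_1u(x)<0$.
\end{proof}

\section{Proof of Theorem~\ref{thm.sharp} and Proposition~\ref{prop.O}}\label{Sec5}

In this section $B$ is the unit ball and $m\ge2$. We write $g\asymp h$ if $g/h$ lies
between two positive constants.

\begin{proof}[Proof of Theorem~\ref{thm.sharp}]
If \eqref{threshold} holds, Theorem~\ref{thm.model} applies in every direction, and
all solutions are radial. Suppose that \eqref{threshold} fails, and set
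\[
k:=n-2m+2\ \text{ if }n\ge2m,\qquad k:=0\ \text{ if }n<2m.
\]
Then $kp<n+2$. For $r\in(0,1)$, $\tau\ge0$ and $\ell\in\{n,n+2\}$ we define
\begin{gather*}
\omega_\tau(r):=r^{-\tau}(1-r),\qquad g_\ell(r):=\int_r^1s^{1-\ell}\,ds,\\
\cR_\ell g(r):=\int_r^1s^{1-\ell}\int_0^st^{\ell-1}g(t)\,dt\,ds,
\end{gather*}
and we identify functions of $r$ with radial functions. If
$\Delta_\ell:=\partial_r^2+\frac{\ell-1}{r}\partial_r$, then $\Delta_\ell g_\ell=0$ and
$-\Delta_\ell\cR_\ell g=g$, and both $g_\ell$ and $\cR_\ell g$ vanish at $r=1$. Direct
integration shows that
\begin{equation}\label{weights}
\cR_\ell(r^{-\tau})\asymp\cR_\ell\,\omega_\tau\asymp\omega_{(\tau-2)^+}\qquad
\text{if }0\le\tau<\ell\text{ and }\tau\ne2.
\end{equation}
\smallskip

\textbf{Step I: a non-symmetric solution of the homogeneous problem.} Let
\[
h_0:=\begin{cases}\cR_n^{m-2}g_n&\text{if }n\ge2m,\\
\cR_n^{m-1}g_n&\text{if }n<2m,\end{cases}
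\qquad\quad h_1:=x_1\,\cR_{n+2}^{m-1}g_{n+2}.
\]
For radial $g$ we have $\Delta g=\Delta_ng$ and $\Delta(x_1g)=x_1\Delta_{n+2}g$. So
$h_0$ and $h_1$ are annihilated by $(-\Delta)^m$ in $B\setminus\{0\}$ and satisfy the
Navier conditions on $\partial B$.

We have $h_0\asymp\omega_k$. This follows from \eqref{weights}, starting from
$g_n\asymp\omega_{n-2}$ if $n\ge2m$, and from $\omega_0\le g_n\le C\omega_{n-3/2}$ if
$n<2m$. Next, $g_{n+2}\asymp\omega_n$. Since $\omega_\tau\le\omega_{\max\{\tau,3\}}$,
formula \eqref{weights} gives $\cR_{n+2}\,\omega_\tau\le C\omega_{\max\{\tau-2,1\}}$
for $0\le\tau\le n$. Hence
\[
|h_1|\le C\,r\,\omega_{\max\{n-2m+2,1\}}\le C\omega_k.
\]
For a large constant $A$, the function $h:=Ah_0+h_1$ therefore satisfies
\begin{equation}\label{h}
2\omega_k\le h\le C\omega_k,\qquad h(e_1/2)>h(-e_1/2).
\end{equation}
\smallskip

\textbf{Step II: a right inverse.} Let $X$ and $Y$ be the Banach spaces of continuous
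functions on $B\setminus\{0\}$ with finite norms
\[
\|w\|_X:=\sup|w|/\omega_k,\qquad\|F\|_Y:=\sup|x|^{kp}|F|.
\]
We construct a bounded linear map $S:Y\to X$ such that $(-\Delta)^mSF=F$ in
$B\setminus\{0\}$ and $SF$ satisfies the Navier conditions. Let $G$ be the integral
operator whose kernel is the Green function of $-\Delta$ in $B$. It is positive and
agrees with $\cR_n$ on radial functions. If $n<2m$, we can take $S:=G^m$.

Let $n\ge2m$, and choose $\tau\in(n+1,n+2)$ with $\tau\ge kp$. If $\|F\|_Y\le1$, then
$|F|\le|x|^{-\tau}$. As $F$ need not be integrable, we subtract a Taylor polynomial
from the kernel, as is done for instance in \cite{GMT}. With $E$ the fundamental
solution of $-\Delta$, we set
\[
z(x):=\int_B\big[E(x-y)-E(x)+y\cdot\nabla E(x)\big]F(y)\,dy\qquad(x\ne0).
\]
For $|y|<|x|/2$ the bracket is at most $C|y|^2|x|^{-n}$ in absolute value. For
$|y|\ge|x|/2$ we bound its three terms separately. Since $n+1<\tau<n+2$, all the
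resulting integrals converge, even when extended to $\R^n$, and scaling gives
$|z(x)|\le C|x|^{2-\tau}$. The function $z$ is continuous away from $0$, and
$-\Delta z=F$ in $B\setminus\{0\}$ because the subtracted terms are harmonic there.
Let $G_*F$ be $z$ minus the harmonic extension of $z|_{\partial B}$. Then $G_*F=0$ on
$\partial B$ and $|G_*F|\le C|x|^{2-\tau}$. We put $S:=G^{m-1}G_*$. As $\tau-2<n$ and
$1<\tau-2m<k$, from \eqref{weights} we get $|SF|\le C\omega_{\tau-2m}\le C\omega_k$.
\medskip

\textbf{Step III: the fixed point.} If $\|w\|_X\le1$, then
$\omega_k\le h+w\le C\omega_k$ by \eqref{h}. So $w\mapsto(h+w)^p$ is bounded and
Lipschitz from the closed unit ball of $X$ to $Y$. For small $\epsilon>0$, the map
\[
w\mapsto\epsilon^{p-1}S\big((h+w)^p\big)
\]
is thus a contraction of this ball, and its fixed point satisfies
$\|w_\epsilon\|_X\le C\epsilon^{p-1}$. The function $u:=\epsilon(h+w_\epsilon)$ solves
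\eqref{model} with $f(t)=t^p$, and it lies in $C^{2m}(\overline B\setminus\{0\})$ by
elliptic regularity. By \eqref{h}, $u(e_1/2)>u(-e_1/2)$ when $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.O}]
Let $\phi$ be a Dirichlet eigenfunction of $-\Delta$ in $B$ which is odd in $x_1$, and
let $\Lambda>0$ be its eigenvalue. If $m$ is even, let $P(t):=t^m$ and $b:=\Lambda$.
If $m$ is odd, let
\[
P(t):=t^{m-1}\Big(t+\frac{2^m+1}{2^{m-1}-1}\,\Lambda\Big),\qquad b:=2\Lambda.
\]
In both cases $L:=P(-\Delta)$ has the required form and $P(-b)=P(\Lambda)=:\kappa>0$.
Let $g$ be the Green function of $-\Delta+b$ in $B$ with pole at $0$. It is radial, and
$C^{-1}(1-|x|)\le g\le C\Phi$. For small $\epsilon>0$, the function $u:=g+\epsilon\phi$
is therefore positive and not even in $x_1$. In $B\setminus\{0\}$ we have
\[
(-\Delta)^ju=(-b)^jg+\epsilon\Lambda^j\phi\qquad(j\ge0).
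\]
This gives the equation $Lu=\kappa u$, the Navier conditions and the stated bounds.
\end{proof}

\appendix

\section{A computation near the singular set}

We keep the notation of Section~\ref{Sec3}, case (B), and in particular \eqref{zeta}.
Identity \eqref{bubble} below is the well-known equation of the standard bubble for
$(-\Delta)^m$ in $\R^N$; a short proof is included.

\begin{lemma}\label{lem.app}
There is $\gamma=\gamma(N,m)>0$ such that, for every $\varphi\in C_c^\infty(\cN)$,
\[
\big|L(\varphi\zeta_r)-\zeta_rL\varphi+\gamma\,\varphi\,r^{2m}\rho^{-N-2m}\big|
\le C\rho^{1-N}\qquad\text{in }\cN,
\]
with $C$ independent of $r\in(0,r_0)$.
\end{lemma}

\begin{proof}
Let $\nu:=N/2$ and $\psi_r(s):=\int_{r^2}^{r^2+s}t^{m-1-\nu}\,dt$, so that
$\zeta_r=\psi_r(d^2)$. Let $\mathcal A:=4s\,\partial_s^2+2N\partial_s$, which is the
radial Laplacian of $\R^N$ in the variable $s=|y|^2$. We first check that
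\begin{equation}\label{bubble}
(-\mathcal A)^m\psi_r=-\gamma\,r^{2m}(r^2+s)^{-\nu-m},\qquad
\gamma:=4^m(\nu-m+1)_{2m-1}>0,
\end{equation}
where $(a)_k:=a(a+1)\cdots(a+k-1)$. By scaling and analyticity we may take $r=1$ and
$|s|<1$. Then
\[
\psi_1=\sum_{k\ge1}(-1)^{k-1}(\nu-m+1)_{k-1}\frac{s^k}{k!},\qquad
\mathcal A^m\frac{s^{k+m}}{(k+m)!}=4^m(\nu+k)_m\frac{s^k}{k!},
\]
and $\mathcal A^m$ annihilates the polynomials of degree less than $m$. Since
\[
(\nu-m+1)_{k+m-1}\,(\nu+k)_m=(\nu-m+1)_{2m-1}\,(\nu+m)_k,
\]
the binomial series gives \eqref{bubble}.

Next, $|\nabla d^2|^2=4d^2$ and $\Delta d^2=2N+\beta$, where $\beta$ is smooth and
vanishes on $\Gamma$. As $d\le\rho\le2$, for all $k\ge0$ and $q\in\R$ we have,
uniformly in $r$,
\begin{equation}\label{symbols}
|\nabla^k\beta|\le C\rho^{1-k},\qquad|\nabla^k\rho^q|\le C\rho^{q-k}.
\end{equation}
(The second bound is clear for $q=2$, and the general case follows by the chain rule.)
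For any smooth $\psi$ we have
$\Delta[\psi(d^2)]=(\mathcal A\psi)(d^2)+\beta\,\psi'(d^2)$. By iteration,
\begin{equation}\label{iter}
\Delta^m\zeta_r=(\mathcal A^m\psi_r)(d^2)
+\sum_{j=0}^{m-1}\Delta^{m-1-j}\big[\beta\,(\mathcal A^j\psi_r)'(d^2)\big].
\end{equation}
Using $(\mathcal A\psi)'=4s\psi'''+(2N+4)\psi''$ and $s=(r^2+s)-r^2$, one sees by
induction that $(\mathcal A^j\psi_r)'(d^2)$ is a linear combination, with coefficients
independent of $r$, of the functions
\[
r^{2l}\rho^{2m-2j-2-N-2l},\qquad l=0,\dots,j.
\]
By \eqref{symbols} and $r\le\rho$, each term of the sum in \eqref{iter} is
$O(\rho^{1-N})$. Together with \eqref{bubble}, this gives
\[
(-\Delta)^m\zeta_r=-\gamma\,r^{2m}\rho^{-N-2m}+O(\rho^{1-N}).
\]
Finally, $L(\varphi\zeta_r)-\zeta_rL\varphi-\varphi(-\Delta)^m\zeta_r$ is a combination,
with bounded coefficients independent of $r$, of derivatives of $\zeta_r$ of order
$k\in\{1,\dots,2m-1\}$. Since $\nabla\zeta_r=\rho^{2m-2-N}\nabla\rho^2$, by
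\eqref{symbols} these derivatives are $O(\rho^{2m-N-k})$, and hence $O(\rho^{1-N})$.
\end{proof}

\end{document}
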